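\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Computability of orders on finitely presented solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove four results. (1) There is a finitely presented, residually finite, bi-orderable solvable group of derived length $3$ with no computable left-order. (2) For every nonempty $\Pi^0_1$ class there is a finitely presented solvable group with decidable word problem whose bi-orders are exactly as hard to compute as the members of the class. (3) Every finitely generated bi-orderable metabelian group has a computable bi-order. (4) There is a computable torsion-free nilpotent group of class $2$ with no computably ordered copy.

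By (3), the derived length in (1) is optimal; (4) answers a question of Darbinyan. The main tool is an embedding theorem for recursively presented modules. It also gives a finitely presented bi-orderable solvable group with undecidable word problem.
\end{abstract}

\section{Main results}

A \emph{left-order} on a group is a linear order invariant under left multiplication; a \emph{bi-order} is invariant on both sides. An oracle $X\subseteq\N=\{0,1,\ldots\}$ \emph{computes} an order on a finitely generated group if it decides which words represent positive elements. This does not depend on the finite generating set. A countable (ordered) group is \emph{$X$-computable} if its domain, multiplication (and order) are. An $X$-computable order restricts to an $X$-computable order on every finitely generated subgroup.

A \emph{$\Pi^0_1$ class} is the set of infinite paths through a computable binary tree. The left-orders of a computable group form such a class, and so do its bi-orders. Throughout the paper
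\[
\cM=\{n\mid\varphi_n(n)=0\},\qquad \cN=\{n\mid\varphi_n(n)=1\},
\]
where $\varphi_n$ is the $n$-th partial recursive function. We enumerate these sets in stages $s=1,2,\ldots$. An oracle has \emph{PA degree} if it computes a set containing $\cM$ and disjoint from $\cN$. Equivalently, it computes a member of every nonempty $\Pi^0_1$ class \cite[Section 2.21]{DH}. No such oracle is computable.

Downey and Kurtz asked whether every computable orderable group has a computably ordered copy \cite[Question 6.12]{DR}. This is true for abelian groups \cite{Sol}. Harrison-Trainor \cite{HT} found a counterexample for left-orders. Darbinyan \cite[Theorem 1]{Dar} found one for bi-orders, which is two-generated and solvable of derived length $3$. He also deduced that there is a finitely presented left-orderable counterexample \cite[Corollary 2]{Dar}, but that deduction gives neither bi-orderability nor solvability. Our first theorem has finite presentability, bi-orderability and solvability together.

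\begin{theorem}\label{th-main}
There exists a finitely presented, residually finite, bi-orderable solvable group $G$ of derived length $3$ such that every left-order on $G$ has PA degree. In particular, $G$ has decidable word problem and embeds in no group with a computable left-order.
\end{theorem}

No group with decidable word problem can be harder to order than this. For bi-orders, every other conceivable level of difficulty occurs as well.

\begin{theorem}\label{th-range}
For every nonempty $\Pi^0_1$ class $\cP$ there exists a finitely presented solvable group $G$ of derived length at most $3$, with decidable word problem, such that an oracle computes a bi-order on $G$ if and only if it computes a member of $\cP$.
\end{theorem}

This is a counterpart, up to Muchnik equivalence, of the theorem of Metakides and Nerode \cite{MN} on orders of computable fields. The representation problem for groups is studied in \cite{Sol}.

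The next theorem shows that the derived length cannot be lowered. For free metabelian groups it was proved by Wang \cite{Wang}.

\begin{theorem}\label{th-metabelian}
Every finitely generated bi-orderable metabelian group has a computable bi-order.
\end{theorem}

Darbinyan \cite[Question 1]{Dar} asked whether every computable bi-orderable metabelian group has a computably bi-ordered copy. Theorem \ref{th-metabelian} gives a positive answer for finitely generated groups. In general the answer is negative.

\begin{theorem}\label{th-nilpotent}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There exists a computable torsion-free nilpotent group of class $2$ (hence a bi-orderable group) that has an $X$-computable left-ordered copy only if $X$ has PA degree.
\item For every nonempty $\Pi^0_1$ class $\cP$ there exists a computable metabelian group that embeds in an $X$-computable bi-ordered group if and only if $X$ computes a member of $\cP$.
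\end{enumerate}
\end{theorem}

Unlike the group of \cite[Theorem 1]{Dar}, our finitely presented groups are not claimed to be two-generated. We also leave the following open.

\begin{question}
Does Theorem \ref{th-range} hold for left-orders?
\end{question}

\subsection{Computability and module embeddings}

For a finite index set $\Omega$ put
\[
R_\Omega=\Z[x_i^{\pm1},(1+x_i)^{-1}\mid i\in\Omega],\qquad U_\Omega=\langle x_i,\,1+x_i\mid i\in\Omega\rangle\le R_\Omega^\times .
\]
The group $U_\Omega$ spans $R_\Omega$ additively. Let $E$ be a finite set disjoint from $\N$ and let $\Lambda=R_E$; the choice $E=\emptyset$ gives $\Lambda=\Z$. An order on the additive group of a $\Lambda$-module is \emph{invariant} if multiplication by elements of $U_E$ preserves it. A \emph{recursive presentation} of a module has generators $w_0,w_1,\ldots$ and a recursively enumerable (r.e.) set of relations. The word problem and the computability of orders refer to linear combinations of these generators.

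Let $J$ be a finite set of \emph{states}. A \emph{configuration} is a pair $(q,\gamma)\in J\times\N^k$, and the entries of $\gamma$ are its \emph{counters}. We identify it with the element $t^\gamma q$ of $\Lambda[t_1,\ldots,t_k]^J$.

\begin{definition}
A \emph{counter presentation} is a finite list of pairs $(F,\rho)$ with $F\subseteq\{1,\ldots,k\}$ and $0\ne\rho\in\Lambda[t_1,\ldots,t_k]^J$. It presents the $\Lambda$-module
\[
A=\Lambda[t_1,\ldots,t_k]^J/L_0,\qquad L_0=\sum_{(F,\rho)}\Lambda[t_i\mid i\in F]\,\rho .
\]
When $\Lambda=\Z$, we call it \emph{separable} if for each nonzero $w\in A$ there are $m,m'\ge1$ such that $w$ remains nonzero after factoring out $mA$ and all configurations with some counter at least $m'$.
\end{definition}

Thus the generators are the configurations, and each relation $\rho$ is imposed together with its shifts along the counters in $F$.

\begin{theorem}\label{th-embedding}
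Let $A$ be a recursively presented $\Lambda$-module that has an invariant order. Then $A$ is a normal subgroup of a finitely presented bi-orderable solvable group $G$ of derived length at most $3$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{e-words} A word representing $w_n$ can be computed from $n$. If $\Lambda=\Z$, then $A$ is central.
\item\label{e-wp} The word problem is decidable in $G$ if and only if it is decidable in $A$.
\item\label{e-orders} An oracle computes a bi-order on $G$ if and only if it computes an invariant order on $A$.
\item\label{e-rf} If $A$ is given by a separable counter presentation, then $G$ is residually finite.
\end{enumerate}
\end{theorem}

Apply this to the free abelian group presented by the relations $w_n=0$, $n\in\cM$. Since finitely generated metabelian groups have decidable word problem, we obtain the following.

\begin{corollary}\label{cor-wp}
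There exists a finitely presented bi-orderable solvable group of derived length $3$ with undecidable word problem.
\end{corollary}

Bludov and Glass \cite{BG} proved this without solvability. Darbinyan \cite[Theorem 2]{Dar} proved it with a recursive presentation in place of a finite one.

\begin{remark}
The simulation of Minsky machines in finitely presented solvable groups is due to Kharlampovich \cite{Kh}; see also \cite{BGS}. Residually finite versions, which have torsion, were built by Kharlampovich, Myasnikov and Sapir \cite{KMS}. Our construction follows their plan, using matrices in the manner of Abels \cite{Ab} and the rings of Baumslag \cite{Ba}. To obtain orderability, we work in characteristic zero and impose each relation in a block of its own, so that different relations interact only at the bottom of the group.
\end{remark}

\section{Proof of Theorem \ref{th-main}}

Let $\N^F\subseteq\N^k$ be the set of vectors supported on $F$. A \emph{cone} is a set of configurations of the form $\{(q,\alpha+\gamma)\mid\gamma\in\N^F\}$. A \emph{rule} is a map
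\begin{equation}\label{eq-rule}
(q,\alpha+\gamma)\mapsto(q',\alpha'+\gamma),\qquad\gamma\in\N^F,
\end{equation}
and a \emph{machine} is a finite set of rules with disjoint domains. Deterministic register machines are examples: a counter is tested for zero by leaving it out of $F$.

We call a machine \emph{reversible} if the ranges of its rules are also disjoint and every rule increases the last counter, the \emph{clock}, by $1$. The configurations of such a machine split into disjoint maximal paths $c_0\to c_1\to\cdots$, called \emph{runs}. Because of the clock, each run has a first configuration.

The next lemma uses the standard device of recording the history of a computation \cite{Ben,Mor}.

\begin{lem}\label{lem-machine}
Let $S_+,S_-\subseteq\N^l$ be disjoint r.e.\ sets. For all large $k$ there is a reversible machine with $k$ counters and with states $q_0,q_+,q_-$ such that no rule applies in the states $q_\pm$, and the run starting at $(q_0,(n,0,\ldots,0))$ reaches $q_\pm$ if and only if $n\in S_\pm$.
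\end{lem}

\begin{proof}
Take a register machine with this behaviour and number its rules $0,\ldots,r-1$. Add counters $h,h'$ and a new state $\bar p$ for each state $p$. Use the rules
\begin{align*}
(q,\gamma,0,h')&\mapsto(\bar p,\gamma',j,h')&&\text{if rule $j$ takes $(q,\gamma)$ to $(p,\gamma')$},\\
(\bar p,\gamma,h,h'+1)&\mapsto(\bar p,\gamma,h+r,h'),\\
(\bar p,\gamma,h,0)&\mapsto(p,\gamma,h,0),\\
(p,\gamma,h+1,h')&\mapsto(p,\gamma,h,h'+1)&&\text{if }p\ne q_\pm.
\end{align*}
The domains are disjoint. So are the ranges: in barred states they are distinguished by $h=j$ or $h\ge r$, and in unbarred states by $h'=0$ or $h'\ge1$. Both loops terminate, so the new machine simulates the old one. Finally, add unused counters and the clock.
\end{proof}

Apply the lemma to $S_+=\cM$ and $S_-=\cN$. Let $A$ be the abelian group generated by two copies $c^{(2)},c^{(3)}$ of each configuration $c$, with the relations
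\begin{align*}
\tilde c^{\,(p)}&=p\,c^{(p)}&&\text{if $c\to\tilde c$ and $p\in\{2,3\}$},\\
c^{(2)}&=\pm c^{(3)}&&\text{if the state of $c$ is $q_\pm$}.
\end{align*}
By \eqref{eq-rule}, this is a counter presentation with two copies of each state.

The group $A$ is a direct sum indexed by the runs. The summand of a run $c_0\to c_1\to\cdots$ is generated by $a=c_0^{(2)}$ and $b=c_0^{(3)}$. It is free on $a,b$ unless the run ends in $q_\pm$, say after $T$ steps. In that case its only relation is
\begin{equation}\label{eq-signs}
2^Ta=\pm3^Tb,
\end{equation}
so it is infinite cyclic and $a,b\neq0$. (Relations of this form were used in \cite{HT}.) Thus $A$ is free abelian, hence orderable.

\begin{lem}
This counter presentation is separable.
\end{lem}

\begin{proof}
The quotients in question respect the direct sum, so it suffices to consider a nonzero element $w$ of one summand. If the run is finite, take $m'$ larger than all its counters, and take $m$ large.

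If the run is infinite, write $w=\lambda a+\mu b$ and suppose that $\lambda\ne0$. Choose $m=2^e$ not dividing $\lambda$, and $m'$ larger than all counters of $c_0,\ldots,c_{e-1}$. The homomorphism to $\Z/2^e$ given by $a\mapsto1$, $b\mapsto0$ kills $c_j^{(2)}=2^ja$ for $j\ge e$ and every $c_j^{(3)}$, but not $w$. If $\lambda=0$, argue in the same way with $b$ and the prime $3$.
\end{proof}

Let $G$ be the group given by Theorem \ref{th-embedding}. It is finitely presented and residually finite, so it has decidable word problem. Let $a_n,b_n$ be the elements $a,b$ of the run with input $n$. By part \ref{e-words}, words for them can be computed from $n$.

In a left-ordered group, the positive powers of $g\ne1$ have the sign of $g$ and the negative powers have the opposite sign. By \eqref{eq-signs}, for every left-order on $G$ the set
\[
\{n\mid a_n\text{ and }b_n\text{ have the same sign}\}
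\]
contains $\cM$ and is disjoint from $\cN$. Hence the order has PA degree. By Theorem \ref{th-metabelian}, $G$ is not metabelian. \qed

\section{Proof of Theorem \ref{th-range}}\label{sec-range}

We build a module in which an invariant order either defines a real number that codes a member of $\cP$, or separates $\cM$ from $\cN$.

For $\sigma\in\{0,1\}^\N$ put
\[
\theta_\sigma=1+\sum_{i\ge0}(1+\sigma(i))\,10^{-(i+1)!},\qquad C=\{\theta_\sigma\mid\sigma\in\cP\}.
\]
Each $\theta_\sigma$ is a Liouville number, hence transcendental, and is Turing equivalent to $\sigma$. The set $C\subset(1,2)$ is compact. The integer polynomials that are positive on $C$ form an r.e.\ set. Indeed, by compactness, positivity on $C$ is already visible on the intervals determined by some finite level of the tree of $\cP$.

For $u=pa+qb\in\Z a\oplus\Z b$ write $u(\theta)=p+q\theta$. Let $(u_n,v_n)$, $n\in\N$, be a recursive enumeration of all pairs with $u_n(\theta)v_n(\theta)>0$ for every $\theta\in C$.

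Take $|E|=2$ and call the variables of $\Lambda$ simply $x,y$. Embed $\Lambda$ in the field of real Hahn series in $\tau$, with real exponents, by $x\mapsto\tau$, $y\mapsto\tau^{\sqrt2}$. Order this field by the sign of the lowest term, and let $\nu$ denote the exponent of that term. All elements of $U_E$ are positive. For $0\ne\lambda\in\Lambda$ the lowest term is computable and $\nu(\lambda)\in\Z+\Z\sqrt2$.

Put $\omega_i=1/(i+2)$. The numbers $0,\omega_0,\omega_1,\ldots$ are distinct modulo $\Z+\Z\sqrt2$. By density, we can compute Laurent monomials $g_{i,s}$ in $x,y$ with $|\nu(g_{i,s})-\omega_i|<1/s$. Let $A$ be the $\Lambda$-module with generators $a$, $b$ and $c_i$, where $i$ codes a pair $(n,m)$, and with the relations
\begin{equation}\label{eq-module}
\begin{aligned}
c_i&=g_{i,s}u_n&&\text{if $m$ enters $\cM$ at stage $s$},\\
c_i&=g_{i,s}v_n&&\text{if $m$ enters $\cN$ at stage $s$}.
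\end{aligned}
\end{equation}
It is free on $a$, $b$ and those $c_i$ that occur in no relation.

\begin{lem}
The module $A$ has decidable word problem, and every $\theta\in C$ computes an invariant order on $A$.
\end{lem}

\begin{proof}
Define a $\Lambda$-linear map $\phi$ to the Hahn field by $a\mapsto1$, $b\mapsto\theta$, and $c_i\mapsto u_n(\theta)\tau^{\omega_i}$ for the free generators $c_i$. For every $i$, whether $c_i$ is free or not, $\phi(c_i)$ has the sign of $u_n(\theta)$. Moreover, if no relation for $c_i$ has appeared by stage $s$, then
\begin{equation}\label{eq-close}
|\nu(\phi(c_i))-\omega_i|<1/s.
\end{equation}

Given $w\in A$, use the relations known at stage $s$ to write
\[
w=(\lambda a+\mu b)+\sum\lambda_ic_i,
\]
where no $c_i$ in the sum has a relation yet. Discard the terms with zero coefficients. Assign the number $\min(\nu(\lambda),\nu(\mu))$ to the first term, with $\nu(0)=\infty$; it equals $\nu(\lambda+\mu\theta)$ because $\theta$ is irrational. Assign $\nu(\lambda_i)+\omega_i$ to the term $\lambda_ic_i$. These numbers are distinct, and the expression eventually stops changing. So we can find $s$ for which they differ pairwise by more than $2/s$.

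If no term is left, then $w=0$. Otherwise, by \eqref{eq-close}, the term with the least number supplies the lowest term of $\phi(w)$, so $\phi(w)\ne0$. This solves the word problem without using $\theta$. It also shows that $\phi$ is injective and that $\theta$ computes the sign of $\phi(w)$.
\end{proof}

\begin{lem}
Every invariant order on $A$ computes a member of $\cP$.
\end{lem}

\begin{proof}
Suppose that $u_n$ and $v_n$ have opposite signs for some $n$. By \eqref{eq-module}, the set of $m$ for which $c_{(n,m)}$ has the sign of $u_n$ separates $\cM$ from $\cN$. Then the order has PA degree, and we are done.

Otherwise $u_n$ and $v_n$ have the same sign for all $n$. Reversing the order if necessary, assume that $a>0$. The pairs $(a,b-a)$ and $(a,2a-b)$ are in the list, so $a<b<2a$. The order therefore computes the real number
\[
\theta=\sup\{p/l\mid l\ge1,\ pa<lb\}.
\]
If $\theta\notin C$, choose $p/l<\theta<p'/l$ with $[p/l,p'/l]\cap C=\emptyset$. The pair $(lb-pa,\,lb-p'a)$ is in the list, and its members have opposite signs. This is a contradiction, so $\theta\in C$.
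\end{proof}

Theorem \ref{th-range} now follows from parts \ref{e-wp} and \ref{e-orders} of Theorem \ref{th-embedding}. \qed

\section{Proof of Theorem \ref{th-metabelian}}

Let $Q$ be the free abelian group on $x_1,\ldots,x_k$, and let $S=\Q[x_1^{\pm1},\ldots,x_k^{\pm1}]$. For $w\in\Z^k$ and $f\in S$, let $\operatorname{in}_w f$ be the sum of the terms $cx^\alpha$ of $f$ for which $w\cdot\alpha$ is maximal.

Every ideal $\fp$ of $S$ contains a finite set $\mathcal G$ such that, for every $w$, the elements $\operatorname{in}_wg$, $g\in\mathcal G$, generate the ideal $\operatorname{in}_w\fp=(\operatorname{in}_wf\mid f\in\fp)$. To obtain $\mathcal G$, dehomogenize a universal Gr\"obner basis of the homogenization of $\fp\cap\Q[x_1,\ldots,x_k]$; see \cite[Chapter 1]{St}. The use of positive zeros of initial ideals below is modelled on Einsiedler and Tuncel \cite{ET}.

\begin{lem}\label{lem-prime}
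Let $\fp$ be a prime ideal of $S$. If the additive group of $D=S/\fp$ has a $Q$-invariant order, then it has a computable one.
\end{lem}

\begin{proof}
\emph{Step 1: some ideal $\operatorname{in}_w\fp$ has a zero with positive real algebraic coordinates.}
We may assume that $1>0$, so that all elements of $Q$ are positive in $D$. For $g,h\in Q$ write $g\preceq h$ if $g<nh$ for some $n\ge1$. This is an invariant total preorder on $Q$. The elements equivalent to $1$ form a subgroup $Q_0$, and $Q/Q_0$ is an ordered group.

On the elements of $D$ lying between two rationals, the function $\operatorname{st}(d)=\sup\{r\in\Q\mid r<d\}$ is $\Q$-linear. It vanishes on every $g\prec1$. It restricts to a homomorphism $Q_0\to\R_{>0}$, because $0<r<g$ and $0<r'<h$ imply $rr'<rh<gh$, and similarly for upper bounds. Extend this homomorphism to $Q$. The extension is evaluation at a point $a\in\R_{>0}^k$.

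For $0\neq f\in\fp$, let $f^*$ be the sum of its $\preceq$-maximal terms. After multiplying $f$ by a monomial, we may assume that the monomials of $f^*$ lie in $Q_0$. Then $f^*(a)=\operatorname{st}(f)=0$.

The convex hull of a finite set of positive elements of $Q/Q_0$ does not contain the origin, so some integer linear functional is positive on that set. Hence some $w\in\Z^k$ induces $\preceq$ on the monomials occurring in $\mathcal G$. Then $\operatorname{in}_wg=g^*$ for $g\in\mathcal G$, so $a$ is a zero of $\operatorname{in}_w\fp$. By Tarski's transfer principle, we may replace $a$ by a positive real algebraic zero.

\emph{Step 2: a new order.}
Let $T\subseteq D[t^{\pm1}]$ be the $\Q$-algebra generated by $t$ and the elements $X_i^{\pm1}$, where $X_i=x_it^{w_i}$. We claim that $t\mapsto0$, $X_i\mapsto a_i$ defines a homomorphism $\varepsilon\colon T\to\R$. Suppose that $\sum_{j\ge0,\alpha}c_{j,\alpha}t^jX^\alpha=0$. For each $d$, the polynomial $\sum_{j+w\cdot\alpha=d}c_{j,\alpha}x^\alpha$ lies in $\fp$. Its terms with $j=0$, if there are any, make up its initial form. Hence $\sum_\alpha c_{0,\alpha}a^\alpha=0$, as claimed.

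The image of $\varepsilon$ is the real number field $\Q(a)$, so $\fm=\ker\varepsilon$ is a maximal ideal. The localization $O=T_\fm$ is a Noetherian local domain, $t\in\fm$, and $D\subseteq O[t^{-1}]$. The spaces
\[
V_n=(\fm^n+tT)/(\fm^{n+1}+tT)
\]
are finite-dimensional over $\Q(a)$ and are unchanged by localization at $\fm$. Using Gr\"obner bases, we compute a basis of $V_n$, and coordinates in it, uniformly in $n$.

By Krull's intersection theorem, each nonzero $f\in O[t^{-1}]$ is uniquely $t^jf'$ with $f'\in O\setminus tO$. By the same theorem in $O/tO$, there is a largest $n$ with $f'\in\fm^nO+tO$. Declare $f$ positive if the first nonzero coordinate of the class of $f'$ in $V_n$ is positive. This is the lexicographic order attached to a filtration indexed by the pairs $(j,n)$, so it is an order of the additive group. Multiplication by $t$ does not change $f'$, and multiplication by $X_i$ multiplies its class by $a_i>0$. Hence the order is $Q$-invariant.

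To find the sign of a nonzero $f\in D$, search for $j,n$ and $e,e'\in T$ such that $ef=t^je'$, $\varepsilon(e)>0$, and $e'$ represents a nonzero element of $V_n$. The search terminates, and the sign is read off from the class of $e'$.
\end{proof}

Now let $G$ be finitely generated, metabelian and bi-orderable. Let $A$ be the preimage of the torsion subgroup of $G/G'$, so that $Q=G/A$ is free abelian. Roots are unique in a bi-orderable group, so two elements commute whenever some nonzero powers of them do. Hence $A$ is abelian. It is a finitely generated $\Z Q$-module and embeds in $M=A\otimes\Q$, which inherits a $Q$-invariant order. For each associated prime $\fp$ of $M$, the module $S/\fp$ embeds in $M$, so Lemma \ref{lem-prime} applies to it.

By primary decomposition, $M$ embeds in a finite direct sum of modules of finite length over the local rings $S_\fp$, where $\fp$ ranges over the associated primes. Intersecting their composition series with $A$ gives a chain of $\Z Q$-modules $A=A_0\supseteq\cdots\supseteq A_r=0$. Each factor is a finitely generated submodule of the fraction field of some $S/\fp$, so it embeds in $S/\fp$.

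Order these factors by Lemma \ref{lem-prime}, order $Q$ lexicographically, and take the resulting lexicographic bi-order on $G$. Each map $A_j\to S/\fp$ is determined by the images of finitely many generators. Since $G$ has decidable word problem, the set of words representing positive elements is therefore r.e. Every nontrivial element or its inverse is positive, so the order is computable. \qed

\section{Proof of Theorem \ref{th-nilpotent}}

\noindent\textbf{Part (a).} We use Mal'cev's interpretation of a ring in its Heisenberg group \cite{Mal}. Put $S_n=\Z[\eta]/(\eta-s)$ if $n$ enters $\cM$ at stage $s$, put $S_n=\Z[\eta]/(\eta+s)$ if $n$ enters $\cN$ at stage $s$, and put $S_n=\Z[\eta]$ otherwise. Equality in $S_n$ is decidable uniformly in $n$: a nonzero polynomial has finitely many integer roots, so only finitely many stages need to be checked. Form the commutative ring
\[
S=\Z[\xi,\eta]\oplus\bigoplus_nS_n,
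\]
where $S_nS_m=0$ for $n\ne m$, and $\Z[\xi,\eta]$ acts on $S_n$ with $\xi$ acting as $n$. This ring is computable and its additive group is torsion-free.

The identity $e_n$ of $S_n$ is the only nonzero $e\in S$ with $\xi e=ne$ and $e^2=e$. Indeed, the first equation forces $e\in S_n$, and $S_n$ is a domain.

Let $H=\mathrm{UT}_3(S)$, a computable torsion-free nilpotent group of class $2$. Write its elements as triples, so that
\[
[(\alpha,\beta,\gamma),(\alpha',\beta',\gamma')]=(0,0,\alpha\beta'-\alpha'\beta).
\]
In an $X$-computable left-ordered copy of $H$, fix the images of $p=(1,0,0)$, $q=(0,1,0)$, $p_\xi=(\xi,0,0)$ and $p_\eta=(\eta,0,0)$. Given $n$, search for $g,h$ such that
\[
[g,p]=[h,q]=1,\qquad[g,q]=[p,h]=[g,h]\ne1,\qquad[p_\xi,h]=[p,h]^n.
\]
These conditions say exactly that $g=(e_n,0,*)$ and $h=(0,e_n,*)$. Thus $X$ finds $a_n=[p,h]=(0,0,e_n)$ and $b_n=[p_\eta,h]=(0,0,\eta e_n)$. The element $b_n$ is a positive power of $a_n$ for $n\in\cM$, and a negative power for $n\in\cN$. Comparing their signs separates $\cM$ from $\cN$.

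\medskip
\noindent\textbf{Part (b).} Let $C$ be as in Section \ref{sec-range}, and let $Q_C\le\Q(t)^\times$ consist of the functions that are positive on $C$. The metabelian group $H=\Q(t)\rtimes Q_C$ is an r.e.\ subgroup of the affine group of $\Q(t)$, so it has a computable copy. For $\theta\in C$, call $(f,g)$ positive if $g(\theta)>1$, or if $g=1$ and $f(\theta)>0$. Since $\theta$ is transcendental, this is a bi-order computable from $\theta$.

Conversely, let $H$ lie in an $X$-computable bi-ordered group. The induced order on the additive group $\Q(t)$ is $Q_C$-invariant, and we may assume that $1>0$. Then every element of $Q_C$ is positive in $\Q(t)$; in particular $1<t<2$. By comparing integer multiples of the two elements $1$ and $t$, the oracle $X$ computes $\theta=\operatorname{st}(t)$, where $\operatorname{st}$ is as in Lemma \ref{lem-prime}. Invariance under $t$ gives $\operatorname{st}(t^2)=\theta^2$.

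If $\theta\notin C$, take rationals $r<\theta<r'$ with $[r,r']\cap C=\emptyset$. Then $(t-r)(t-r')$ lies in $Q_C$, while $\operatorname{st}$ is negative on it. This is impossible, so $\theta\in C$. \qed

\section{Proof of Theorem \ref{th-embedding}}

We first pass to a counter presentation. If $A$ is already given by one, this step is omitted.

\begin{lem}
Every recursively presented $\Lambda$-module $A$ has a counter presentation, with computable translations between the two sets of generators.
\end{lem}

\begin{proof}
Replace the generators by an effective list $w_0,w_1,\ldots$ of all their linear combinations. Let $\ell$ range over the linear forms $Z_1+Z_2-Z_3$ and $uZ_1-Z_2$, with $u$ in a finite set of ring generators of $\Lambda$. Let $S_\ell$ be the r.e.\ set of $n\in\N^3$ such that $\ell(w_{n_1},w_{n_2},w_{n_3})=0$ in $A$. These relations record addition and scalar multiplication, so they present $A$.

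For each $\ell$ take the machine of Lemma \ref{lem-machine} for the pair $(S_\ell,\emptyset)$. We use disjoint sets of states and a common $k$. Add states $d,d_1,d_2,d_3$. Writing $e_i$ for the unit vectors, impose
\begin{align*}
(d,\gamma+e_1)&=(d,\gamma+e_2)=(d,\gamma+e_3),&(d,\gamma+e_i)&=(d,\gamma)\quad(i>3),\\
(d_j,me_j)&=(d,me_j)\quad(m\in\N),&(d_j,\gamma+e_i)&=(d_j,\gamma)\quad(i\ne j).
\end{align*}
So far, the new states contribute a free module on the elements $(d,me_1)$, which we name $w_m$, and $(d_j,\gamma)=w_{\gamma_j}$. For the machine of $\ell$, impose:
\begin{itemize}
\item $(q_0,\gamma)=\ell\big((d_1,\gamma),(d_2,\gamma),(d_3,\gamma)\big)$ for $\gamma\in\N^{\{1,2,3\}}$;
\item $c=0$ for every other configuration $c$ with no predecessor;
\item $c=\tilde c$ whenever $c\to\tilde c$;
\item $c=0$ for every $c$ in the state $q_+$.
\end{itemize}
The complement of a finite union of cones is a finite union of cones, so this is a counter presentation.

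All configurations on the run with input $n$ equal $\ell(w_{n_1},w_{n_2},w_{n_3})$, and the run imposes that this element is zero exactly when $n\in S_\ell$. All other runs are zero and impose nothing. Hence the module presented is $A$. Any configuration can be traced back to the start of its run, so the translations are computable.
\end{proof}

\begin{lem}\label{lem-BS}
For all finite $\Omega$ and all $d$, the group $R_\Omega^d\rtimes U_\Omega$ is finitely presented.
\end{lem}

\begin{proof}
By the theorem of Bieri and Strebel \cite{BS}, it suffices to show that for each nonzero homomorphism $\chi\colon U_\Omega\to\R$, the module $R_\Omega^d$ is finitely generated over the monoid ring of $\{\chi\ge0\}$ or over that of $\{\chi\le0\}$.

For some $i$, the values of $\chi$ on $1$, $x_i$ and $1+x_i$ are not all equal. Replacing $\chi$ by $-\chi$ if necessary, we may assume that the least value occurs only once. Divide the linear relation among these three elements by the one of least value. We get $1=\pm u_1\pm u_2$ with $\chi(u_1),\chi(u_2)>0$. For $u\in U_\Omega$ and large $n$, the equality $u=u(\pm u_1\pm u_2)^n$ shows that $u$ lies in the span of $\{\chi\ge0\}$. So the standard basis generates $R_\Omega^d$ over that monoid ring.
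\end{proof}

From now on $\Omega=E\cup\{1,\ldots,k\}$, $R=R_\Omega$ and $U=U_\Omega$. Let a group $K\le\mathrm{GL}_d(R)$ act on the row vectors $Y=R^d$. Put
\[
G_0=\left\{\begin{pmatrix}1&r&z\\0&u&y\\0&0&\kappa\end{pmatrix}\ \middle|\ r\in R,\ u\in U,\ y,z\in Y,\ \kappa\in K\right\}.
\]
We regard $U$, $Y$ and $K$ as the subgroups in which only $u$, $y$ and $\kappa$, respectively, vary. Let $Z$ be the subgroup in which only $z$ varies. It is normal, and conjugation acts on it by $z\mapsto z\kappa$.

\begin{lem}\label{lem-fp}
If $K$ is finitely presented and $Y$ is a finitely generated $\Z K$-module, then $G_0$ is finitely presented.
\end{lem}

\begin{proof}
Let $H=\langle Y,U,K\rangle$, an extension of $Y\rtimes U$ by $K$. Let $B\cong R\rtimes U$ be the subgroup in which only $r$ and $u$ vary. Both are finitely presented by Lemma \ref{lem-BS}. Let $e\in B$ have $r=u=1$. Its $U$-conjugates generate the subgroup $B_0\cong R$ in which only $r$ varies. For $y\in Y$, the commutator $[e,y]$ is the element of $Z$ with $z=y$. In particular, $H$ and $B$ generate $G_0$.

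Let $y_1,\ldots,y_m$ generate $Y$ over $\Z K$. Let $\Gamma$ be the quotient of $H*_UB$ by the following finitely many relations:
\begin{itemize}
\item $e$ commutes with the generators of $K$;
\item each $[e,y_j]$ commutes with $e$, with the generators of $U$, and with the standard $R$-basis of $Y$.
\end{itemize}
They hold in $G_0$, so $\Gamma$ maps onto $G_0$. We show that this map is injective.

In $\Gamma$, put $D=\langle Y,U,e\rangle$ and $\zeta(y)=[e,y]$. The group $K$ centralizes $B$ and normalizes $D$, and $\zeta(y)^\kappa=\zeta(y^\kappa)$. Together with the identity $[e,yy']=[e,y'][e,y]^{y'}$, this shows that the elements $y$ for which $\zeta(y)$ is central in $D$ form a $K$-invariant subgroup of $Y$. It contains every $y_j$, so it equals $Y$. Therefore $\zeta$ is a homomorphism and $\zeta(Y)$ is normal in $\Gamma$.

Modulo $\zeta(Y)$, the element $e$ centralizes $Y$, and hence so do its $U$-conjugates. Thus $H$ normalizes $B_0$ modulo $\zeta(Y)$, and $\Gamma=\zeta(Y)B_0H$. If $\zeta(y)bh$ maps to the identity matrix, its entries show successively that $h$, $b$ and $y$ are trivial.
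\end{proof}

\noindent\textbf{Counters.} For $1\le i\le k$ put
\[
t_i=\frac{x_i^3+x_i+1}{x_i(1+x_i)}\in R.
\]
The polynomial $x^3+x+1-tx(1+x)$ is monic in $x$ and takes the values $1$ and $-1$ at $x=0$ and $x=-1$. Hence $x$ and $1+x$ are units modulo it, and the quotient of $\Z[t,x]$ by it is $\Z[x^{\pm1},(1+x)^{-1}]$. Taking tensor products, we see that $R$ is free over the polynomial ring $\Lambda[t_1,\ldots,t_k]$, with basis
\[
\mathcal B=\{x_1^{e_1}\cdots x_k^{e_k}\mid0\le e_i\le2\}.
\]
So the elements $t^\gamma\beta$, $\beta\in\mathcal B$, form a $\Lambda$-basis of $R$, and coordinates in it are computable. Those involving only indices from $F$ span $R_{E\cup F}$. The others span a complementary $R_{E\cup F}$-submodule, which we denote by $R'_F$.

Let $V=R^J$. For each pair $(F,\rho)$ of the counter presentation and each $\beta\in\mathcal B$ involving no index from $F$, form the pair $(F,\beta\rho)$. List these pairs as $(F_I,\rho_I)$, $I\in\mathcal I_0$. Then
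\begin{equation}\label{eq-L}
L:=\sum_{I\in\mathcal I_0}R_{E\cup F_I}\,\rho_I=\bigoplus_{\beta\in\mathcal B}\beta L_0,\qquad\text{so}\qquad V/L\cong\bigoplus_{\beta\in\mathcal B}A.
\end{equation}
Enlarge the list by the pairs $(\emptyset,q)$, $q\in J$, and call the new index set $\mathcal I$.

\medskip
\noindent\textbf{The group $G$.} For $F\subseteq\{1,\ldots,k\}$, let $F'$ be its complement, and let $B_F$ be the group of matrices $\left(\begin{smallmatrix}u&r\\0&1\end{smallmatrix}\right)$ with $u\in U_F$ and $r\in R_F$. Put
\[
Y=\bigoplus_{I\in\mathcal I}(Ra_I\oplus Rb_I\oplus Rc_I)\oplus V,\qquad K=U_E\times\prod_{I\in\mathcal I}(B_{F_I}\times B_{F_I'}).
\]
The group $K$ is metabelian, and it is finitely presented by Lemma \ref{lem-BS}. Let $U_E$ act on $Y$ by scalars. Let the two factors with index $I$ act $R$-linearly on the right by
\begin{align*}
(u,r)\in B_{F_I}&:&a_I&\mapsto ua_I+rc_I,&b_I&\mapsto ub_I+r\rho_I,\\
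(u',r')\in B_{F'_I}&:&a_I&\mapsto u'a_I+r'b_I,&c_I&\mapsto u'c_I+r'\rho_I,
\end{align*}
fixing all other basis vectors. On the span of $a_I,b_I,c_I,\rho_I$ this is the tensor product of the two standard representations, so the two actions commute. Factors with different indices also commute, because they fix $V$.

The images of $V$, $b_I$ and $c_I$ show that the action is faithful. List the $a_I$ first, then the $b_I$ and $c_I$, and then $J$. In this basis $K$ is upper triangular, with diagonal entries in $U$.

The $\Z K$-module generated by $a_I$ contains $Ra_I$, since $U=U_EU_{F_I}U_{F'_I}$. It therefore contains $Rb_I$, $Rc_I$ and $R\rho_I$. Because of the added pairs, the $a_I$ generate $Y$. By Lemma \ref{lem-fp}, $G_0$ is finitely presented.

The $\Z K$-module generated by the elements $b_I$, $I\in\mathcal I_0$, is
\begin{equation}\label{eq-N}
N=\bigoplus_{I\in\mathcal I_0}R_{E\cup F_I}\,b_I\ \oplus\ L.
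\end{equation}
Regard $N$ as a subgroup of $Z\cong Y$. It is the normal closure of finitely many elements, so
\[
G=G_0/N
\]
is finitely presented. The subgroup $YZ$ of $G_0$ is abelian and normal, and the quotient $B\times K$ is metabelian. Hence $G$ has derived length at most $3$.

\medskip
\noindent\textbf{Parts \ref{e-words} and \ref{e-wp}.} Identify $A$ with the summand $\beta=1$ of $V/L\le Z/N$. It is normal in $G$, and $G$ acts on it through the scalars $U_E$. Each $z\in Y$ can be effectively written as an integer combination of $U$-multiples of basis vectors, and then $[e,z]$ is a word for the corresponding element of $Z$. This proves \ref{e-words} and one direction of \ref{e-wp}.

For the other direction, compute the matrix of a given word. By \eqref{eq-L} and \eqref{eq-N}, its membership in $N$ reduces to the word problem of $A$.

\medskip
\noindent\textbf{Bi-orderability and part \ref{e-orders}.} A bi-order on $G$ restricts to an invariant order on $A$, and by \ref{e-words} it computes this restriction.

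Conversely, suppose that $X$ computes an invariant order on $A$. Order polynomials by the sign of the lexicographically least term. This extends to a computable ring order on $R$ in which $U$ is positive. Consider the normal series
\[
G\ \ge\ W=Z/N\ \ge\ W_1\ \ge\ W_0=V/L\ \ge\ 1,
\]
where $W_1$ is the image of $V\oplus\bigoplus_I(Rb_I\oplus Rc_I)$. We give each factor an order invariant under conjugation by $G$.
\begin{itemize}
\item The upper left and lower right blocks embed $G/W$ in $B\times H$, an upper triangular group with diagonal entries in $U$. Order it first by the diagonal, lexicographically. Give a unitriangular matrix the sign of the first nonzero entry on its first nonzero superdiagonal. Conjugation multiplies this entry by an element of $U$, so we obtain a computable bi-order.
\item The factors $W/W_1$ and $W_1/W_0$ are finite direct sums of copies of $R$, on which $K$ acts by elements of $U$, and of modules $R/R_{E\cup F}\cong R'_F\subseteq R$, on which it acts by elements of $U_{E\cup F}$. Order them lexicographically, using the order of $R$.
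\item Order $W_0$ lexicographically, using \eqref{eq-L} and the order of $A$.
\end{itemize}
Membership in $W$, $W_1$ and $W_0$ is decidable from the matrix of a word. So these orders combine to an $X$-computable bi-order on $G$. In particular, $G$ is bi-orderable.

\medskip
\noindent\textbf{Part \ref{e-rf}.} Here $E=\emptyset$. The ideals $\fa=(m,t_1^{m'},\ldots,t_k^{m'})$ have finite index in $R$. Each is spanned by $mR$ and the basis elements $t^\gamma\beta$ with some $\gamma_i\ge m'$. Hence
\[
\bigcap_\fa\fa=0,\qquad\bigcap_\fa(R_F+\fa)=R_F,\qquad\bigcap_\fa(L+\fa V)=L,
\]
where the last equality follows from separability and \eqref{eq-L}.

Let $g\in G_0$ be trivial in every finite quotient of $G$. Reducing matrices modulo $\fa$, we see that $g$ is congruent to an element of $N$ modulo each $\fa$. The first equality gives $g\in Z$. The other two, together with \eqref{eq-N}, give $g\in N$. Thus $G$ is residually finite. \qed

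\end{document}
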